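\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Convex Polytopes from Nested Antimatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devadoss, Forcey, Reisdorf and Showers proved that the tubings of a poset with $n$ elements and $b$ bundles are the faces of a convex polytope of dimension $n-b$. We show that the nonminimal elements may be bundled arbitrarily, and that the poset may be replaced by any antimatroid. Among union-closed families, antimatroids are exactly those for which this statement holds. More generally, any simple polytope can take the place of the bundles. The resulting family contains poset associahedra, acyclonestohedra, and the polytopes of Billera, Hsiao and Provan. For posets we also give explicit integer coordinates.
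\end{abstract}

\maketitle

\baselineskip=15pt

%
%
\section{Background}
\subsection{}

The faces of a graph associahedron \cite{cd} record the ways of nesting connected subgraphs of a graph. Nestohedra \cite{fs,pos,zel} replace the connected subgraphs by a building set, and pseudograph associahedra \cite{cdf} allow multiple edges. Devadoss, Forcey, Reisdorf and Showers \cite{dfrs} carried these ideas over to posets. They group the $n$ elements of a poset into $b$ \emph{bundles}, two elements being in the same bundle when the same elements lie below them. Their main theorem says that the tubings by filled connected lower sets form the face poset of a polytope of dimension $n-b$, the \emph{poset associahedron}. Integer coordinates are known for graphs \cite{dev}, building sets \cite{pos} and pseudographs \cite{cdf}, but we know of none for general posets.

Two other constructions are close to ours. Billera, Hsiao and Provan \cite{bhp} associate a simplicial polytope to every antimatroid by stellar subdivisions of a cross-polytope. In a separate direction, Galashin \cite{gal} introduced $P$-associahedra, whose tubes are convex subsets instead of lower sets. Sack \cite{sack} found coordinates for these, and Mantovani, Padrol and Pilaud \cite{mpp1,mpp2} extended them to \emph{acyclonestohedra}, which are sections of nestohedra realizing nested complexes on the face lattice of any polytope.

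\subsection{}

The proof in \cite{dfrs} deletes maximal elements and then restores them by products and truncations. It relies on two facts: the elements of a bundle have the same prerequisites, and a poset has an element which is a prerequisite of nothing. We show that the theorem needs neither. It holds for arbitrary bundles, and it holds for antimatroids, where an element may have several alternative sets of prerequisites and these may form cycles. Conversely, it forces the underlying family to be an antimatroid. The new tool is a realization of certain nestohedra which projects, as accurately as we like, onto a cube. Sections of the cube then lift to sections of the nestohedron.

Section~\ref{s:anti} gives the definitions and main results. Section~\ref{s:construct} describes the general construction and the coordinates for posets. The earlier families are recovered in Section~\ref{s:family}, and the remaining proofs are in Section~\ref{s:proof}.

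%
%
\section{Antimatroids} \label{s:anti}
\subsection{}

Throughout, $E$ is a set with $n$ elements. We write $X+z$ and $X-z$ for adding and removing an element. The face poset of a polytope consists of its nonempty faces.

\begin{defn}
A \emph{partial building set} on $E$ is a collection $\G$ of nonempty subsets, called \emph{blocks}, which contains $E$, at least one singleton, and the union of any two blocks that intersect. An element $z$ is a \emph{source} if $\{z\}$ is a block. Let $M$ be the set of sources, and let $\Omega = E-M$.
\end{defn}

When $\Omega$ is empty, $\G$ is a building set in the usual sense. A set is \emph{feasible} if it is a union of blocks; this includes the empty set. The \emph{components} of a set are the maximal blocks inside it. They are pairwise disjoint, and they cover the set if it is feasible.

\begin{defn}
We call $\G$ \emph{accessible} if every block $t$ has an element $z$ such that $t-z$ is feasible.
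\end{defn}

In that case every feasible set has a \emph{feasible order}, one whose initial segments are all feasible. So $\G$ is accessible exactly when its feasible sets form an \emph{antimatroid} \cite{kls}. Every antimatroid arises this way, for instance by taking all its nonempty feasible sets as blocks.

\begin{defn}
A collection $T$ of blocks other than $E$ is \emph{nested} if any two members are disjoint or comparable, and no block is the union of two or more pairwise disjoint members. A \emph{subunion} of $T$ is the union of a subcollection. An element $z\in\Omega$ \emph{waits} in $T$ if, for some subunion $X$ not containing $z$, the set $X+z$ is feasible. Let $W(T)$ be the set of waiting elements.
\end{defn}

\begin{lem} \label{l:basic}
\textup{(a)} Pairwise disjoint members of a nested set are the components of their union.
\textup{(b)} The components of the sets in a chain of feasible proper subsets of $E$ form a nested set.
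\end{lem}

\begin{proof}
For (a), a component of the union contains every one of these members that it meets. It is thus a disjoint union of members, and hence a single one. For (b), a component of a smaller set lies in exactly one component of each larger set. A disjoint union of two or more components lies in the largest set involved and properly contains one of its components, so it is not a block.
\end{proof}

\begin{defn}
A \emph{bundling} is any partition of $E$ having $M$ as a class, and its classes are \emph{bundles}. A \emph{tubing} is a nested set $T$ such that $W(T)$ contains no bundle. A block $t$ is a \emph{tube} if $\{t\}$ is a tubing.
\end{defn}

\subsection{}

The first theorem gives the exact range in which tubings are the faces of a polytope of the expected dimension.

\begin{thm} \label{t:main}
For a partial building set $\G$ on $n$ elements, the following are equivalent.
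\begin{enumerate}
\item The feasible sets of $\G$ form an antimatroid.
\item For every bundling, the tubings ordered by reverse containment form the face poset of a simple polytope of dimension $n-b$, where $b$ is the number of bundles.
\end{enumerate}
\end{thm}

\begin{exmp}
For a poset $P$, let $\G_P$ consist of $P$ and its nonempty connected lower sets. The feasible sets are the lower sets, and the sources are the minimal elements. Write $\partial z=\{y \mid y\prec z\}$ for the \emph{boundary} of $z$. Bundling elements with equal boundaries gives the theorem of \cite{dfrs}; see Proposition~\ref{p:dfrs}. Other bundlings are allowed too. If the only relations are $1\prec3$ and $2\prec4$, and $\{3,4\}$ is a bundle, we obtain a square with consecutive edges $\{1\}$, $\{1,3\}$, $\{2\}$, $\{2,4\}$.
\end{exmp}

\begin{exmp}
Take a connected graph with a nonempty set of roots, and let the blocks be the connected sets of nodes containing a root. This is accessible, since we can remove a leaf of a rooted spanning tree. A node becomes available as soon as \emph{any} neighbor is present, so the feasible sets need not be the lower sets of a poset. A $4$-cycle with two opposite roots, the other two nodes forming a bundle, gives an octagon.
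\end{exmp}

\subsection{}

A bundling can be viewed as a product of simplices with facets labeled by elements of $\Omega$, together with a simplex whose vertices are the sources. Both can be replaced by other polytopes.

Let $Q$ be a simple polytope whose facets are labeled by distinct elements of $\Omega$. Write $Q_z$ for the facet labeled $z$, and put $Q_z=\emptyset$ if the label $z$ is not used. Let $R$ be a polytope with vertex set $M$ such that every \emph{circuit}, or minimal affinely dependent set of vertices, is a block. This condition is vacuous when $R$ is a simplex.

\begin{defn}
A set $X\subseteq E$ is \emph{facial} if $X\cap M$ is the vertex set of a face of $R$, possibly empty or $R$ itself. A nested set is facial if all its subunions are. A \emph{$(Q,R)$-tubing} is a facial nested set $T$ such that the sets $Q_z$, $z\in W(T)$, have a common point in $Q$.
\end{defn}

\begin{thm} \label{t:general}
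If $\G$ is accessible, the $(Q,R)$-tubings ordered by reverse containment form the face poset of a simple polytope of dimension $\dim Q+\dim R$.
\end{thm}

Take $R$ to be a simplex and $Q=\prod_{B\neq M}\Delta_{|B|-1}$. Label the facets coming from each factor of positive dimension by the elements of its bundle $B$. The $(Q,R)$-tubings are then the tubings, and $\dim Q+\dim R=n-b$. Thus Theorem~\ref{t:general} gives the implication (1)$\Rightarrow$(2) of Theorem~\ref{t:main}.

\begin{exmp}
If $P$ is a chain, every collection of proper blocks of $\G_P$ is nested, and the waiting elements are the successors of these blocks. The polytope of Theorem~\ref{t:general} is then $Q$ itself.
\end{exmp}

%
%
\section{Constructions} \label{s:construct}
\subsection{}

Let $\G^+$ be the building set obtained from $\G$ by adding the singletons of $\Omega$, which we call \emph{marked}. We often write $z$ for the marked singleton $\{z\}$.

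\begin{thm} \label{t:const}
Let $\G$ be accessible, let $R$ be as above, and let $0<\eta<1/2$. There is a simple polytope $N$ of dimension $\dim R+|\Omega|$, whose faces $N_S$ correspond under reverse containment to the facial nested sets $S$ of $\G^+$, and an affine map $u\colon N\to\R^\Omega$ such that, for every $z\in\Omega$,
\begin{equation} \label{e:cube}
u_z=1 \ \text{ on the facet } N_z, \qquad |u_z|<\eta \ \text{ at every vertex not on } N_z.
\end{equation}
\end{thm}

In other words, $u$ sends the vertices of $N$ close to the vertices of the cube $[0,1]^\Omega$. The polytope of Theorem~\ref{t:general} will be the preimage under $u$ of an affine subspace which meets this cube in a copy of $Q$.

\subsection{}

For posets no small parameter is needed. Write $x(t)=\sum_{z\in t}x_z$, and let $h(t)$ be the number of blocks of $\G_P$ contained in $t$.

\begin{thm} \label{t:coord}
For any poset $P$ and any bundling, the polytope of Theorem~\ref{t:main} is realized in $\R^P$ by
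\[
x(P)=h(P), \qquad \sum_{z\in B}|\partial z|\,x_z=0 \ \text{ for each bundle } B\neq M, \qquad x(t)\geq h(t) \ \text{ for each tube } t.
\]
The face of a tubing $T$ is obtained by imposing $x(t)=h(t)$ for all $t\in T$.
\end{thm}

Let $T$ be a nested set and $t\in T\cup\{P\}$. The \emph{core} of $t$ is the set of its elements lying in no smaller member of $T$. The cores partition $P$. The \emph{weight} of the core of $t$ is the number of blocks for which $t$ is the smallest member of $T\cup\{P\}$ containing them. Let $H_T$ be the bipartite graph whose nodes are the cores and the bundles, with one edge for each element, joining its core to its bundle.

\begin{cor} \label{c:vertex}
Suppose the elements of each bundle have the same boundary, as they do in \cite{dfrs}. For every maximal tubing $T$, the graph $H_T$ is a tree. Let $m_z$ be the total weight of the cores separated from $M$ by the edge $z$. Then the vertex of $T$ has coordinates
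\[
x_z=\begin{cases} \ m_z & \text{if } z\in M\cup W(T),\\ \ -m_z & \text{otherwise.}\end{cases}
\]
The polytope is a Delzant lattice polytope: the facet normals at each vertex form a lattice basis.
\end{cor}

\begin{exmp}
For the face poset of a connected simple graph, the coordinates of the edges vanish and we recover Postnikov's realization \cite{pos}, which for a path is Loday's \cite{lod}. For two nodes $1,2$ joined by two edges $3,4$, the blocks are $1$, $2$, $123$, $124$, $1234$. The tubing $\{1,123\}$ has cores $1$, $23$, $4$ of weights $1$, $2$, $2$, and its vertex is $(1,4,-2,2)$.
\end{exmp}

\subsection{}

We do not have a closed formula for general antimatroids. The normals of Corollary~\ref{c:vertex} cannot provide one, even when the elements of each bundle have the same prerequisites.

\begin{prop} \label{p:nonproj}
There is an accessible $\G$ on $12$ elements, with $4$ bundles, whose tubings are not realized by any system consisting of one equation $x(B)=\beta_B$ for each bundle $B$ and one facet inequality $x(t)\geq g(t)$ for each tube $t$.
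\end{prop}

\begin{proof}
For $i\in\Z/3$, take sources $a_i,d_i$ and a bundle $\{y_i,z_i\}$. Each $e\in\{y_i,z_i\}$ has two \emph{rules}, namely $\{a_i,e\}$ and $\{y_{i-1},d_{i-1},e\}$. The blocks are the nonempty sets which are connected by the rules they contain, and which can be ordered so that each nonsource comes after the other elements of one of its rules. This family is accessible. The singletons $d_i$ and the following sets are tubes:
\begin{align*}
p_i&=\{a_i,y_i,z_i\}, & q_i&=\{a_i,z_i\}, & r_i&=p_i+d_i+z_{i+1},\\
s_i&=r_i+a_{i+1}, & v_i&=s_i+y_{i+1}, & w_i&=v_i\cup s_{i+1}.
\end{align*}
Suppose a realization exists. After a translation, every $\beta_B$ is zero, and then
\begin{align*}
x(p_i)+x(d_i)+x(s_i)&=x(r_i)+x(v_i),\\
x(r_i)+x(q_{i+1})+x(w_i)&=2x(s_i)+x(d_{i+1})+x(q_{i+2}),\\
x(v_i)+x(s_{i+1})&=x(w_i)+x(p_{i+1}).
\end{align*}
The tubes on each right side form a tubing, since they are nested and no $z_j$ waits. Evaluate each identity at a relative interior point of the face of that tubing. It becomes a strict inequality, with $g$ in place of $x$ and $<$ in place of $=$. Adding the three inequalities gives $\kappa_{i+1}<\kappa_i$, where
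\[
\kappa_i=g(s_i)-g(p_i)-g(d_i)-g(q_{i+1}).
\]
This cannot hold for all $i\in\Z/3$.
\end{proof}

%
%
\section{Related Families} \label{s:family}
\subsection{}

In \cite{dfrs}, a nonempty lower set is \emph{filled} if it meets every bundle whose boundary it contains. A tubing there is a collection of connected lower sets, any two disjoint or comparable, whose union is not $P$ and whose nonempty subunions are all filled.

\begin{prop} \label{p:dfrs}
If $P$ is bundled by boundaries, the tubings of $\G_P$ are those of \cite{dfrs}.
\end{prop}

\begin{proof}
A union of two or more disjoint lower sets is disconnected, so it can be a block only by being $P$. It remains to compare filling with waiting. If a nonempty subunion contains the boundary of a bundle $B$ and misses $B$, then $B\neq M$ and all of $B$ waits. Conversely, suppose all of $B$ waits. For each $z\in B$, choose a subunion containing the boundary of $B$ but not $z$. The intersection of these sets is again a subunion, and it is not filled.
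\end{proof}

Now let $\A$ be an antimatroid on $[m]$. For $L\in\A$, put $\Gamma(L)=\{i\notin L \mid L+i\in\A\}$. Consider the pairs $(L,\varepsilon)$ with $L\neq[m]$ and $\varepsilon\colon\Gamma(L)\to\{\pm1\}$. Order them by $(L,\varepsilon)\leq(L',\varepsilon')$ if $L\subseteq L'$ and the signs agree on $\Gamma(L)\cap\Gamma(L')$. Billera, Hsiao and Provan \cite[Section 3]{bhp}, working with the complements of the sets $L$, prove that the order complex of this poset is polytopal.

\begin{prop}
This order complex is the complex of tubings of an accessible partial building set with a suitable bundling.
\end{prop}

\begin{proof}
On $E=\{0\}\cup\pm[m]$, take the blocks $\{0\}\cup\pm L\cup Y$ with $L\in\A$ and $Y\subseteq\pm\Gamma(L)$. This family is closed under unions and accessible, and its only source is $0$. Let the other bundles be the pairs $\{i,-i\}$. Each block has a unique expression in which $Y$ contains no opposite pair, and the waiting elements are then $\pm\Gamma(L)-Y$. So the tubes are the pairs $(L,\varepsilon)$, and inclusion is the order above. Nested sets are chains, because all blocks contain $0$. Every chain of tubes is a tubing, since the element of $\{i,-i\}$ chosen by the first tube with $i\in\Gamma(L)$, if there is one, never waits.
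\end{proof}

\subsection{}

The case $\Omega=\emptyset$ of Theorem~\ref{t:general} gives the acyclonestohedra, including Galashin's $P$-associahedra. This case is known, and it is the starting point of our induction. To translate it we use a lemma.

\begin{lem} \label{l:join}
Let $X$ be facial. Then $Y\subseteq X$ is facial if and only if $Y\cap c$ is facial for every component $c$ of $X$. In particular, the components of $X$ are facial.
\end{lem}

\begin{proof}
Every circuit in $X$ is a block, so it lies in one component. Hence the face spanned by $X\cap M$ is the join of the polytopes spanned by the sets $c\cap M$. The faces of a join are the joins of faces.
\end{proof}

When $\Omega=\emptyset$, a nested set $T$ is called \emph{acyclic} in \cite{mpp1,mpp2} if, for each $t\in T\cup\{E\}$, the union of the members properly inside $t$ is the vertex set of a face of $\conv(t)$. Facial nested sets are clearly acyclic. Conversely, let $T$ be acyclic. Working downward from $E$, Lemmas~\ref{l:basic} and~\ref{l:join} show that these unions and all members of $T$ are facial. For a subunion $Y$, the same lemmas show, working upward, that $Y\cap t$ is facial for every $t\in T\cup\{E\}$. So the two notions agree, and the known result reads as follows.

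\begin{thm}[Mantovani, Padrol and Pilaud \cite{mpp1,mpp2}] \label{t:mpp}
Let $R$ be a polytope, and let $\G$ be a building set on its vertex set containing the whole set and every circuit. The facial nested sets, ordered by reverse containment, form the face poset of a simple polytope of dimension $\dim R$.
\end{thm}

Theorem~\ref{t:main} uses only the case where $R$ is a simplex, which is the existence of nestohedra \cite{fs,pos,zel}.

%
%
\section{Proofs} \label{s:proof}
\subsection{}

We begin with three combinatorial lemmas. The first shows that the marked singletons never obstruct one another.

\begin{lem} \label{l:wait}
Let $\G$ be accessible, let $T$ be a nested set of $\G$, and let $Z\subseteq\Omega$. Then $T$ together with the singletons of $Z$ is nested in $\G^+$ if and only if $Z\cap W(T)=\emptyset$.
\end{lem}

\begin{proof}
Suppose $z\in Z$ waits at the subunion $X$. The component of $X+z$ containing $z$ is a block other than $\{z\}$. It is the disjoint union of $\{z\}$ and some members of $T$, so the collection is not nested.

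Conversely, if the collection is not nested, some block is the disjoint union of a subunion $X$ of $T$ and a nonempty set $Y\subseteq Z$. Take a feasible order of this block, and let $z$ be the first element of $Y$ in it. Then $X+z$ is the union of $X$ and an initial segment. It is feasible, so $z$ waits.
\end{proof}

Instead of deleting a maximal element, as in \cite{dfrs}, we delete a block.

\begin{lem} \label{l:delete}
Let $\G$ be accessible, with $\Omega\neq\emptyset$. There are a block $t$ and an element $z\in t\cap\Omega$ such that $t-z$ is feasible and no block properly inside $t$ contains $z$. They can be chosen so that either $t=E$, or $\G-\{t\}$ is an accessible partial building set with the same sources.
\end{lem}

\begin{proof}
Call a block \emph{irreducible} if it is not a union of smaller blocks. A minimal block containing a given element of $\Omega$ is irreducible and has at least two elements. Let $t$ be an irreducible block of largest size, and choose $z\in t$ with $t-z$ feasible. By irreducibility, no smaller block inside $t$ contains $z$. In particular $z\in\Omega$.

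Assume $t\neq E$. Since $t$ is irreducible and not a singleton, $\G-\{t\}$ is a partial building set with the same sources. Let $s\neq t$ be a block. We need an element whose removal from $s$ leaves a feasible set not having $t$ as a component.

Choose $y\in s$ with $s-y$ feasible, and suppose $t$ is a component of $s-y$. Then $s$ is larger than $t$, so it is reducible, and $y$ lies in a block $s'\subsetneq s$. In a feasible order of $s$, let $y'$ be the last element outside $s'$. Then $y'\neq y$, and $s-y'$ is feasible, being the union of $s'$ and an initial segment. We are done unless $t$ is also a component of $s-y'$. In that case
\[
s-t=(s-y-t)\cup(s-y'-t)
\]
is feasible. Hence $s-z=(s-t)\cup(t-z)$ is feasible, and it does not contain $t$.
\end{proof}

For simplices $R$, the next lemma is a result of Feichtner and M\"uller \cite{fm}. We include a proof to cover facial nested sets.

\begin{lem} \label{l:stellar}
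Let $\B'$ and $\B=\B'\cup\{t\}$ be distinct building sets on $E$, both containing $E$ and the circuits of $R$. Let $F$ be the set of $\B'$-components of $t$. If $t$ is facial, the complex of facial nested sets of $\B$ is the stellar subdivision of that of $\B'$ at the face $F$. Otherwise the two complexes are equal.
\end{lem}

\begin{proof}
Let $S\subseteq\B'-\{E\}$. We claim:
\begin{enumerate}
\item[(a)] $S$ is $\B$-nested if and only if it is $\B'$-nested and $F\not\subseteq S$.
\item[(b)] $S\cup\{t\}$ is $\B$-nested if and only if $S\cup F$ is $\B'$-nested and $F\not\subseteq S$.
\item[(c)] In the situation of (b), $S\cup\{t\}$ is facial if and only if $S\cup F$ is.
\end{enumerate}
These claims give the lemma. Claim (a) follows from Lemma~\ref{l:basic}(a).

For (b), let $S\cup\{t\}$ be $\B$-nested. Then $F\not\subseteq S$ by (a). Each member of $S$ contains $t$, misses $t$, or lies in a member of $F$. Suppose $r\in\B'$ is a disjoint union of two or more members of $S\cup F$. One of them belongs to $F$, so $r\cup t\in\B$ is the disjoint union of $t$ and those of them which miss $t$. There can be none of the latter. Thus $r\subseteq t$, and $r$ properly contains a component of $t$, which is impossible.

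Conversely, let $S\cup F$ be $\B'$-nested with $F\not\subseteq S$. If $s\in S$ meets $t$ and $s\not\subseteq t$, then $s\cup t\in\B'$ is the disjoint union of $s$ and the members of $F$ outside $s$. This forces $t\subseteq s$. A forbidden disjoint union involving $t$ would give one in $S\cup F$, on replacing $t$ by $F$. One not involving $t$ is excluded by (a).

For (c), every subunion of $S\cup\{t\}$ is a subunion of $S\cup F$, which proves one direction. Suppose $S\cup\{t\}$ is facial. The members of $F$ are then facial by Lemma~\ref{l:join}. Let $Y$ be a subunion of $S\cup F$. The set $Y\cup t$ is facial, and each of its $\B'$-components $c$ belongs to $S\cup F$. The set $Y\cap c$ is either $c$ or a subunion of $S$, so it is facial. By Lemma~\ref{l:join}, so is $Y$.
\end{proof}

\subsection{}

We now prove Theorem~\ref{t:const}. Lemma~\ref{l:wait} has the following consequence for any polytope $N$ with the face poset required there:
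\begin{equation} \label{e:edge}
\text{an edge which leaves a marked facet does not enter another marked facet.}
\end{equation}
Indeed, suppose an edge $N_S$ had endpoints labeled $S+y$ and $S+z$, with $y$ and $z$ marked. Then $S+y+z$ would be nested by Lemma~\ref{l:wait}. It would be facial, since marked singletons contain no source. But the label of a vertex is maximal.

\begin{proof}[Proof of Theorem~\ref{t:const}]
We use induction on the number of blocks. If $\Omega=\emptyset$, apply Theorem~\ref{t:mpp}. Otherwise take $t$ and $z$ from Lemma~\ref{l:delete}, and let $c_1,\dots,c_k$ be the components of $t-z$. Here $k\geq1$. Put $F=\{c_1,\dots,c_k,\{z\}\}$.

\smallskip
\emph{Product step.} Suppose $t=E$. Every other block lies in some $c_i$, and the blocks inside $c_i$ form an accessible partial building set $\G_i$ on $c_i$. The polytope $R$ is the join of the polytopes $R_i=\conv(c_i\cap M)$. By Lemma~\ref{l:join}, a facial nested set of $\G^+$ consists of a facial nested set of each $\G_i^+$ together with a proper subset of $F$.

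Let $N_i$ be given by induction, and take
\[
N=N_1\times\dots\times N_k\times\Delta_k,
\]
with the facets of $\Delta_k$ labeled by $F$. Since $\dim R=\sum\dim R_i+k-1$, this has the required dimension. Keep the functions $u_y$ of the factors $N_i$. Let $u_z$ be the affine function on $\Delta_k$ which is $1$ on the facet labeled $z$ and $0$ at the opposite vertex. Then \eqref{e:cube} holds.

\smallskip
\emph{Truncation step.} Suppose $t\neq E$. The block $t$ contains a nonsource, so it is not a circuit. Let $N'$ and $u$ be given by induction for $\G-\{t\}$. The components of $t$ in $\G^+-\{t\}$ are the members of $F$. By Lemma~\ref{l:stellar}, we may take $N=N'$ if $t$ is not facial. Otherwise we must truncate the face $N'_F$ while preserving \eqref{e:cube}.

Let $\ell$ be an affine function which is nonnegative on $N'$ and vanishes exactly on the face $N'_{c_1}\cap\dots\cap N'_{c_k}$. Choose $\theta\in(0,\eta)$ larger than the value of $u_z$ at every vertex not on $N'_z$. For small $\epsilon>0$, put
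\[
N=N'\cap\{\ell+\epsilon(\theta-u_z)\geq0\}.
\]
The function $\ell+\epsilon(\theta-u_z)$ equals $\epsilon(\theta-1)<0$ on $N'_F$. It is positive at every other vertex: by the choice of $\theta$ if $\ell=0$ there, and because $\epsilon$ is small if $\ell>0$. So $N$ is a truncation of $N'_F$, and it has the required face poset.

Only the new vertices need checking. Each new vertex $w$ lies inside an edge from a vertex $v\in N'_F$ to a vertex $v'\notin N'_F$. This edge leaves one of the facets in $F$.

If it leaves $N'_{c_i}$, then $w$ and $v$ lie on the same marked facets. Since $\ell(v')>0$, we have $w\to v$ as $\epsilon\to0$. So \eqref{e:cube} holds at $w$ for small $\epsilon$.

If it leaves $N'_z$, then $\ell$ vanishes along it, and $u_z(w)=\theta<\eta$. For any other $y\in\Omega$, statement \eqref{e:edge} shows that $v$ and $v'$ are both on $N'_y$ or both off it. In the first case $w$ is on $N_y$ and $u_y(w)=1$. In the second, $|u_y(w)|<\eta$ by convexity.
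\end{proof}

\subsection{}

We pass from $N$ to the polytope of tubings by taking a section. Sections of nestohedra are also the method of \cite{mpp1,mpp2}, where the subspace comes from an oriented matroid.

\begin{lem} \label{l:slice}
Let $N$ be a polyhedron and $\varphi\colon N\to\R^k$ an affine map. Suppose that for every face $G$, the origin is either interior to $\varphi(G)$ or outside it. Put $K=\varphi^{-1}(0)$. Then $G\mapsto G\cap K$ is an isomorphism from the poset of faces of the first kind to the face poset of $K$, and it lowers dimension by $k$.
\end{lem}

\begin{proof}
Every face of $K$ has the form $G\cap K$. If $G$ is of the first kind, then $\varphi$ has rank $k$ on $G$, and it maps the relative interior of $G$ onto the interior of $\varphi(G)$. So $K$ meets the relative interior of $G$, and $\dim(G\cap K)=\dim G-k$. It follows that $G\cap K\subseteq G'$ only if $G\subseteq G'$.
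\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
For each label $z$ of a facet, choose an affine function $\lambda_z$ with values in $[0,1/2]$ on $Q$ which vanishes there exactly on $Q_z$. For unused labels put $\lambda_z=1/2$. These functions embed $Q$ in $\R^\Omega$. The affine hull $A$ of the image meets the nonnegative orthant exactly in that image. Choose an affine surjection
\[
\psi\colon\R^\Omega\to\R^{|\Omega|-\dim Q} \qquad\text{with}\qquad \psi^{-1}(0)=A.
\]
For $W\subseteq\Omega$, let $C_W$ be the face of $[0,1]^\Omega$ on which the coordinates in $W$ vanish. Call $W$ \emph{good} if the sets $Q_z$, $z\in W$, have a common point in $Q$.

Suppose $W$ is good. As $Q$ is simple, the functions $\lambda_z$ with $z\in W$ have independent linear parts, and some point of $Q$ lies on exactly these facets. So $A$ meets the relative interior of $C_W$ transversally, and $0$ is interior to $\psi(C_W)$. If $W$ is not good, then $0\notin\psi(C_W)$. Also, $A$ misses every facet of the cube on which a coordinate equals $1$.

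These finitely many conditions persist when the faces of the cube are replaced by compact convex sets sufficiently close in Hausdorff distance. Choose $\eta$ so that they persist up to distance $\eta$ in the maximum norm, and take $N$ and $u$ from Theorem~\ref{t:const}. We apply Lemma~\ref{l:slice} to $\varphi=\psi\circ u$.

By \eqref{e:cube}, the image $u(N_z)$ of a marked facet lies within $\eta$ of a facet of the cube on which a coordinate equals $1$. Hence $0\notin\varphi(N_z)$. The faces of $N$ not contained in a marked facet are the $N_T$, where $T$ is a facial nested set of $\G$. For a vertex $v$ of $N_T$, let $Z(v)$ be the set of marked facets containing it. We claim that the sets $Z(v)$ are exactly the subsets of $\Omega-W(T)$.

By Lemma~\ref{l:wait}, each $Z(v)$ is such a subset, and the full set $\Omega-W(T)$ occurs. If $z\in Z(v)$, the edge at $v$ which leaves $N_z$ stays in $N_T$. By \eqref{e:edge}, its other endpoint has the set $Z(v)-z$. This proves the claim.

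Now $u(v)$ is within $\eta$ of the indicator vector of $Z(v)$, and these vectors are exactly the vertices of $C_{W(T)}$. Thus $u(N_T)$ is within Hausdorff distance $\eta$ of $C_{W(T)}$. So $0$ is interior to $\varphi(N_T)$ if $W(T)$ is good, and outside it otherwise.

By Lemma~\ref{l:slice}, the faces of $K=\varphi^{-1}(0)$ correspond to the $(Q,R)$-tubings, and the face of $T$ has dimension $\dim R+\dim Q-|T|$. Subsets of $(Q,R)$-tubings are again $(Q,R)$-tubings. So this face lies on exactly $|T|$ facets, and $K$ is simple.
\end{proof}

\subsection{}

It remains to show that accessibility is necessary.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have seen that (1) implies (2). Suppose (1) fails, so that some block $s$ has no element $z$ with $s-z$ feasible. Take a maximal chain of feasible sets through $s$,
\[
\emptyset=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_k=E,
\]
and put $D_i=L_i-L_{i-1}$. The step ending at $s$ has at least two elements. By maximality, each $D_i$ lies in a single component $t_i$ of $L_i$. These components are distinct, and $T=\{t_1,\dots,t_{k-1}\}$ is nested by Lemma~\ref{l:basic}(b).

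Let $Z$ be the union of the sets $D_i$ with at least two elements. Then $|Z|>\sum(|D_i|-1)=n-k$. Take $z\in Z\cap D_i$. By maximality $L_{i-1}+z$ is not feasible, so $z$ is not a source. Suppose $z$ waits at a subunion $X$. The component $c$ of $X+z$ containing $z$ then consists of $z$ and some sets $t_j$ not containing $z$. Let $j$ be the largest index that occurs. If $j<i$, then $L_{i-1}+z=L_{i-1}\cup c$ is feasible. If $j\geq i$, then $c\subseteq L_j$ properly contains the component $t_j$. Both are impossible, so $Z\subseteq\Omega-W(T)$.

Partition $\Omega$ into $|Z|$ bundles, each containing one element of $Z$. Then $T$ is a tubing, $b=|Z|+1$, and $|T|=k-1>n-b$. The subsets of $T$ give a chain of tubings too long for a polytope of dimension $n-b$. So (2) fails.
\end{proof}

\subsection{}

We finish with the coordinates. The first part of the argument adapts Postnikov's description of nestohedra as Minkowski sums \cite{pos}.

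\begin{proof}[Proof of Theorem~\ref{t:coord}]
For $s\subseteq P$ let $\Delta_s=\conv\{e_z \mid z\in s\}$, and put
\[
U=\sum_{s\in\G_P}\Delta_s+\cone\{e_y-e_z \mid y\prec z\}.
\]
This polyhedron has dimension $n-1$ and lies in the hyperplane $x(P)=h(P)$. For each block $t$, the minimum of $x(t)$ on $U$ is $h(t)$.

A linear function $w$ is bounded below on $U$ exactly when the superlevel sets of $z\mapsto w(e_z)$ are lower sets. By Lemma~\ref{l:basic}(b), this means that $w$ is a multiple of $x(P)$ plus a strictly positive combination of the functions $x(t)$, with $t$ ranging over some nested set $T$. For a block $s$, let $s^T$ be the intersection of $s$ with the core of the smallest member of $T\cup\{P\}$ containing $s$. It is nonempty by Lemma~\ref{l:basic}(a), and $w$ is minimized on $\Delta_s$ exactly along $\Delta_{s^T}$. So the face minimizing $w$ is
\begin{equation} \label{e:face}
U_T=\sum_{s\in\G_P}\Delta_{s^T}+\cone\{e_y-e_z \mid y\prec z \text{ in a common core}\}.
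\end{equation}
This is the set of points of $U$ where $x(t)=h(t)$ for all $t\in T$.

Let $t$ be a block outside $T\cup\{P\}$, and let $s$ be the smallest member of $T\cup\{P\}$ containing it. Then $s\not\subseteq t$, but $s^T$ meets $t$. Hence $x(t)>h(t)$ somewhere on $U_T$. It follows that $T\mapsto U_T$ is an isomorphism from the nested sets, under reverse containment, to the faces of $U$. In particular, $U$ is defined in its hyperplane by the inequalities $x(t)\geq h(t)$, and $\dim U_T=n-1-|T|$.

An element $z\in\Omega$ waits in $T$ exactly when it is minimal in its core. Indeed, if it is minimal there, then the members of $T$ not containing $z$ cover $\partial z$. If instead $y\prec z$ in the same core, then every subunion containing $y$ contains $z$. Now consider the block $s=\partial z+z$, for any $z\in P$. We always have $z\in s^T$, and $s^T=\{z\}$ if $z$ waits. So \eqref{e:face} shows that $U_T$ contains a point with all coordinates positive, and that $x_z\geq1$ throughout $U_T$ for waiting $z$.

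Define $\varphi\colon U\to\R^{b-1}$ by $\varphi_B(x)=\sum_{z\in B}|\partial z|\,x_z$ for the bundles $B\neq M$. If a whole bundle $B$ waits in $T$, then $\varphi_B>0$ on $U_T$. If $T$ is a tubing, choose in each bundle $B\neq M$ a nonwaiting element $z_B$, and choose $y_B\prec z_B$ in the same core. The vectors
\[
\varphi(e_{y_B}-e_{z_B})/|\partial z_B|
\]
are the columns of a matrix $-(I-J)$, where $J$ is nonnegative with column sums $|\partial y_B|/|\partial z_B|<1$. Since $(I-J)^{-1}=\sum_{i\geq0}J^i$ is nonnegative, these columns generate a cone containing the negative orthant. As $\varphi(U_T)$ also contains a strictly positive point, the origin is in its interior.

By Lemma~\ref{l:slice}, the faces of $K=\varphi^{-1}(0)$ correspond to the tubings, and $\dim K=n-b$. The function $\sum_z|\partial z|\,x_z$ vanishes on $K$ and is negative on every generator $e_y-e_z$ of the recession cone of $U$. So $K$ is bounded. The inequalities of proper blocks which are not tubes are nowhere tight on $K$, and can be dropped.
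\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:vertex}]
The equations for the bundles $B\neq M$ now read $x(B)=0$. A maximal tubing $T$ has $n-b$ tubes, so $H_T$ has $n+1$ nodes and $n$ edges. At each core, choose the edge of one of its minimal elements. At each bundle other than $M$, choose the edge of a nonwaiting element. Following the chosen edges from a bundle through a core leads to a bundle with strictly smaller boundary. So these edges lead from every node to $M$.

Therefore $H_T$ is a tree, and each of its edges was chosen at its endpoint farther from $M$. That endpoint is a core exactly when the element lies in $M\cup W(T)$.

At the vertex of $T$, the coordinates in each core add up to its weight, and those in each bundle $B\neq M$ add up to zero. Consider the side of the edge $z$ away from $M$. Add the equations of its cores and subtract those of its bundles. Every coordinate except $x_z$ cancels, which gives the stated formula.

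The same computation shows that any integer values of $x(t)$, $t\in T$, are attained at a unique point of the lattice $\{x\in\Z^P \mid x(B)=0 \text{ for all bundles } B\}$. Hence the normals at this vertex form a basis of the dual lattice.
\end{proof}

%
%
\end{document}
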